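\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}

\def\H{\mathcal H}
\def\ve{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Discretization in steps of bounded length]
{Lyons-Sullivan discretization in steps of bounded length and harmonic functions of bounded growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ballmann and Polymerakis that, on cocompact coverings, Lyons-Sullivan discretization preserves spaces of harmonic functions of subexponential growth. It rests on expanding the Lyons-Sullivan measures in a geometric series of kernels of bounded range.
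\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This article is about the passage from harmonic functions on a manifold to harmonic functions on a discrete subset, when the functions are allowed to grow.

Let $M$ be a connected, non-compact manifold and $p\colon M\to M_0$ an orbifold covering of a closed orbifold. Examples are coverings of closed manifolds, normal or not, and quotient maps of properly discontinuous cocompact actions. Let $L$ be the pull-back to $M$ of an elliptic diffusion operator on $M_0$. Distances $d$ and balls $B(y,r)$ refer to the complete Riemannian metric determined by $L$. We fix a fiber $X$ of $p$ and a point $x_0\in X$, and we write $|y|=d(y,x_0)$.

Building on an idea of Furstenberg \cite{Fu}, Lyons and Sullivan \cite{LS} constructed probability measures $\mu_y$ on $X$, $y\in M$, which reproduce bounded harmonic functions. We use these \emph{LS-measures} in the version of \cite{BL,BP1}. They are built from \emph{LS-data}, which consist of neighborhoods $F_x\subseteq V_x$ of the points $x\in X$ and a Harnack constant; see Section~\ref{sublsm}. A function $h$ on $X$ is \emph{$\mu$-harmonic} if, for each $x\in X$, it is $\mu_x$-integrable with $\mu_x(h)=h(x)$.

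A \emph{growth function} is a non-decreasing function $a\colon[0,\infty)\to[1,\infty)$ with
\begin{equation}\label{submul}
  a(t_1+t_2)\le C_a\,a(t_1)a(t_2)
\end{equation}
for some constant $C_a$. It is \emph{subexponential} if $\ln a(t)=o(t)$ as $t\to\infty$. A function on $M$ or $X$ is \emph{$a$-bounded} if its modulus is at most a constant times $a(|\cdot|)$. The $a$-bounded $L$-harmonic functions on $M$ form a vector space $\H_a(M,L)$, and the $a$-bounded $\mu$-harmonic functions on $X$ form a vector space $\H_a(X,\mu)$. The \emph{$a$-moment} of $\mu_y$ is $\sum_{x\in X}\mu_y(x)a(d(x,y))$.

\subsection{Main results}
Call LS-data \emph{uniform} if there are $r,s>0$ such that
\begin{equation}\label{unif}
  \bar B(x,r)\subseteq F_x \quad\text{and}\quad \diam V_x\le s \quad\text{for all $x\in X$.}
\end{equation}
Such data always exist. All the data which count as appropriate in the work of Ballmann and Polymerakis \cite{BP2} are uniform; see Section~\ref{seccov}. The following therefore contains their main result \cite[Theorem A]{BP2}, together with their theorem on exponential moments \cite[Theorem 2.20]{BP2}.

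\begin{theo}\label{thma}
For uniform LS-data, there is an $\alpha>0$ with the following property. If $a$ is a growth function with $a(t)=O(e^{\alpha t})$, in particular if $a$ is subexponential, then the $a$-moments of the $\mu_y$ are bounded uniformly in $y\in M$, and restriction to $X$ maps $\H_a(M,L)$ isomorphically onto $\H_a(X,\mu)$.
\end{theo}

The spaces $\H_A(M,L)$ and $\H_A(X,\mu)$ attached to the \emph{growth type} $A$ of $a$ are the increasing unions of the corresponding spaces for the growth functions $t\mapsto a(kt)$, $k\ge1$. These functions are subexponential if $a$ is. Hence Theorem~\ref{thma} gives \cite[Theorem B]{BP2} as well.

\begin{theo}\label{thmb}
For uniform LS-data and any subexponential growth type $A$, restriction to $X$ maps $\H_A(M,L)$ isomorphically onto $\H_A(X,\mu)$.
\end{theo}

In \cite[Theorems 3.1 and 4.6]{BP2}, the isomorphism is extended to arbitrary growth functions under the hypothesis of finite $a$-moments. We recover these extensions in Theorem~\ref{thmcov}. We do not need the symmetry of $L$ or the smoothness of $\partial F_x$, both of which are assumed in \cite{BP2}.

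\subsection{Earlier work and idea of the proof}
For bounded functions, the isomorphism is due to Kaimanovich \cite[Theorem 1]{Ka} and Ballmann-Ledrappier \cite[Theorem 1.11]{BL}. For unbounded $a$, the only proof we know of is the one in \cite{BP2}. Its difficulty comes from the fact that each step of the LS-construction runs the diffusion until it hits $F=\cup F_x$, which may happen arbitrarily far away. Even for a single step, it then takes a limit argument along an exhaustion of $M$ to see that unbounded harmonic functions are preserved \cite[Lemma 3.6]{BP2}. That proof also needs a second limit argument over the number of steps, a moment estimate on path space due to Ledrappier, a Harnack inequality for the LS-measures, and a descent from a normal covering.

We interrupt the diffusion as soon as it has moved a fixed distance. This does not change the LS-measures. However, each step now has bounded length and still deposits a definite fraction of the mass on $X$. Let $K$ be the deposited part of one step and $Q$ the remaining part. Then the LS-measures are, up to a holding probability at points of $X$, given by $\sum_nQ^nK$. Moreover, every $L$-harmonic function $f$ satisfies
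\begin{equation*}
  f=\sum_{k<n}Q^kKf+Q^nf,
\end{equation*}
whatever its growth. The mass of $Q^n$ decays exponentially, while its range grows linearly. This single observation gives the moment bound, the $\mu$-harmonicity of restrictions, injectivity, and the growth bound for extensions. We use no result about LS-measures beyond their definition.

Several ingredients are not new. Steps of bounded length come for free when the $F_x$ may overlap and cover $M$; compare with the cocompact case in \cite[Section 8]{LS} and, for exponential moments in the original construction, with \cite{Ba} and \cite[Remark 2.22]{BP2}. Our point is that such steps are also available for disjoint $F_x$, without altering $\mu$. Splitting off a fixed part of a Markov kernel is a classical device, see e.g.\ \cite{Nu}. Lemma~\ref{hit} is a version of the estimate \cite[(2.17)]{BP2}. The formula for the extension is the usual one, and Lemma~\ref{local} condenses the computation in \cite[Lemma 3.4]{BP2}; the recursion \eqref{rec} is used in a similar way by Derimay \cite[Section 3]{De}. For random walks on groups, moment bounds for discretizations are obtained in \cite{ALSW,De}, and \cite[Proposition 3.4]{MY} is an analog of Theorem~\ref{thma} for polynomial growth and subgroups of finite index.

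\subsection{Structure of the article}
Section~\ref{seclsd} contains the definition of the LS-measures and the construction of $K$ and $Q$. Theorem~\ref{thma} is proved in Section~\ref{secbg}. Section~\ref{seccov}, which that proof does not use, deals with equivariant data and finite $a$-moments.

\section{Lyons-Sullivan discretization}
\label{seclsd}

A \emph{kernel} is a family $N=(N_y)_{y\in M}$ of finite positive measures on $M$ which is Borel in $y$. It acts on functions by $Nf(y)=N_y(f)$ and on measures by $\sigma N=\int\sigma(dy)N_y$, and kernels are composed accordingly. Measures on $X$ are also viewed as measures on $M$.

\subsection{Exit measures}
For $V\subseteq M$ open, let $\ve^V_y$ be the distribution of the first position outside $V$ of the $L$-diffusion started at $y$. Thus $\ve_y^V=\delta_y$ for $y\notin V$. If $V$ is relatively compact and $y\in V$, then $\ve_y^V$ is a probability measure on $\partial V$. We use three textbook facts; see \cite{Pi} for background.
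\begin{enumerate}[label=(E\arabic*)]
\item\label{e1}
If $W\subseteq V$, then $\ve^W\ve^V=\ve^V$, by the strong Markov property.
\item\label{e2}
If $V$ is relatively compact and $f$ is $L$-harmonic on $M$, then $\ve^Vf=f$.
\item\label{e3}
If $V$ is relatively compact and $u$ is a Borel function with $\ve^V|u|<\infty$ on $V$, then $\ve^Vu$ is $L$-harmonic on $V$.
\end{enumerate}
In \ref{e3}, the case of unbounded $u$ reduces to that of bounded $u$ by Harnack's convergence theorem.

The covering $p$ enters the proof of Theorem~\ref{thma} only through the completeness of $M$ and the next lemma.

\begin{lem}\label{hit}
For each $r>0$, there are $R,c>0$ such that the diffusion started at any $y\in M$ hits $\cup_{x\in X}\bar B(x,r)$ before leaving $B(y,R)$ with probability at least $c$.
\end{lem}

\begin{proof}
The universal covering map of $M$ carries the lifted diffusion to the given one and does not increase distances. So we may assume that $M$ is simply connected. Then $X$ is an orbit of a group $\Gamma$ which preserves $L$ and acts cocompactly. Choose $D>r$ such that the translates of $\bar B(x_0,D)$ cover $M$, and decrease $r$ so that $\bar B(x_0,r)$ has smooth boundary.

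The probability of hitting $\bar B(x_0,r)$ before leaving $B(x_0,2D)$ is a continuous function of the starting point in $B(x_0,2D)$. It equals $1$ on the small ball and is $L$-harmonic outside of it. By the strong maximum principle it is positive, so it has a minimum $c>0$ on $\bar B(x_0,D)$. Now translate by $\Gamma$ and take $R=3D$.
\end{proof}

\subsection{LS-measures}
\label{sublsm}
As in \cite{BP1,BP2}, (regular) \emph{LS-data} consist of compact sets $F_x$ and relatively compact open sets $V_x$, $x\in X$, and a constant $C>1$, subject to the following conditions:
\begin{enumerate}[label=(D\arabic*)]
\item\label{d1} $F_x$ is a neighborhood of $x$ contained in $V_x$;
\item\label{d2} $V_x$ does not meet $F_z$ for $z\in X\setminus\{x\}$;
\item\label{d3} $F=\cup_{x\in X}F_x$ is closed and is hit almost surely from every starting point;
\item\label{d4} $C^{-1}\ve_x^{V_x}\le\ve_y^{V_x}\le C\ve_x^{V_x}$ for $y\in F_x$.
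\end{enumerate}
Let $\beta=\ve^{M\setminus F}$ be the hitting kernel of $F$. A finite measure $\sigma$ on $M$ gives rise to the two positive measures
\begin{equation}\label{split}
  \sigma'=\sum_{x\in X}\int_{F_x}(\sigma\beta)(dz)\Big(\ve_z^{V_x}-\frac1C\ve_x^{V_x}\Big),
  \qquad
  \sigma''=\frac1C\sum_{x\in X}(\sigma\beta)(F_x)\,\delta_x,
\end{equation}
which carry the fractions $1-1/C$ and $1/C$ of its mass. Both operations are given by kernels. Hence there is a kernel $\nu$, consisting of probability measures on $X$, such that
\begin{equation*}
  \sigma\nu=\sum_{n\ge0}(\sigma_n)'',
  \quad\text{where $\sigma_0=\sigma$ and $\sigma_{n+1}=(\sigma_n)'$.}
\end{equation*}
The \emph{LS-measures} are defined by
\begin{equation*}
  \mu_y=\nu_y \quad\text{for $y\notin X$},
  \qquad
  \mu_x=\ve_x^{V_x}\nu \quad\text{for $x\in X$.}
\end{equation*}
Separating the first term of the series gives
\begin{equation}\label{rec}
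  \sigma\nu=\sigma''+\sigma'\nu.
\end{equation}
Since $\sigma\nu$ depends only on $\sigma\beta$, \ref{e1} gives
\begin{equation}\label{off}
  \ve^W\nu=\nu \quad\text{for all open $W\subseteq M\setminus F$.}
\end{equation}

\begin{lem}\label{local}
For $x\in X$ and $y\in V_x$, we have
\begin{equation*}
  \nu_y-\ve_y^{V_x}\nu=\frac1C\,\ve_y^{V_x\setminus F_x}(F_x)\,(\delta_x-\mu_x).
\end{equation*}
\end{lem}

\begin{proof}
The signed measure $\nu_z-\ve_z^{V_x}\nu$ vanishes for $z\in\partial V_x$. For $z\in F_x$, it equals $(\delta_x-\mu_x)/C$, by \eqref{rec} with $\sigma=\delta_z$. Integrate it against $\ve_y^{V_x\setminus F_x}(dz)$, which is carried by $F_x\cup\partial V_x$. Since $V_x\setminus F_x$ is disjoint from $F$, the integral is $\nu_y-\ve_y^{V_x}\nu$, by \eqref{off} and \ref{e1}.
\end{proof}

For $y=x$, the lemma says that
\begin{equation}\label{lazy}
  \nu_x=\frac1C\delta_x+\Big(1-\frac1C\Big)\mu_x.
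\end{equation}
It follows that the $a$-moments of the $\mu_y$, $y\in M$, are finite, respectively uniformly bounded, if and only if the function
\begin{equation*}
  m_a(y)=\sum_{x\in X}\nu_y(x)\,a(d(x,y))
\end{equation*}
is finite, respectively bounded, on $M$.

\subsection{Steps of bounded length}
We come to the main point.

\begin{prop}\label{steps}
For uniform LS-data, there are kernels $K,Q$ and constants $\ell>0$ and $0<\theta<1$ such that
\begin{enumerate}
\item\label{s1}
$K_y+Q_y$ is a probability measure on $\bar B(y,\ell)$, $K_y$ is carried by $X$, and $Q_y(M)\le\theta$, for all $y\in M$;
\item\label{s2}
$f=Kf+Qf$ for every $L$-harmonic function $f$ on $M$;
\item\label{s3}
$\nu=\sum_{n\ge0}Q^nK$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $r,s$ from \eqref{unif} and $R,c$ from Lemma~\ref{hit}. Stop the diffusion when it hits $F$ or reaches distance $R$ from its starting point, whichever happens first. This defines the kernel $\pi_y=\ve_y^{B(y,R)\setminus F}$. Let $\sigma_y$ and $\rho_y$ be the restrictions of $\pi_y$ to $F$ and $M\setminus F$, and set
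\begin{equation*}
  K_y=\sigma_y'',\qquad Q_y=\sigma_y'+\rho_y.
\end{equation*}
Note that $\sigma_y\beta=\sigma_y$ and that $\sigma_y(F)\ge c$. Therefore \eqref{s1} holds with $\ell=R+s$ and $\theta=1-c/C$, by \eqref{split}.

An $L$-harmonic function $f$ is bounded on the compact ball $\bar B(y,\ell)$, so it is integrable with respect to all these measures. By \eqref{split} and \ref{e2}, we have $\sigma_y'(f)+\sigma_y''(f)=\sigma_y(f)$. Hence $Kf(y)+Qf(y)=\pi_y(f)=f(y)$, which is \eqref{s2}.

Finally, \eqref{off} and \eqref{rec} yield
\begin{equation*}
  \nu_y=\pi_y\nu=\sigma_y''+\sigma_y'\nu+\rho_y\nu=K_y+Q_y\nu.
\end{equation*}
Thus $\nu=\sum_{k<n}Q^kK+Q^n\nu$. The last term has mass at most $\theta^n$, and \eqref{s3} follows.
\end{proof}

The measure $(Q^nK)_y$ has mass at most $\theta^n$ and is carried by $\bar B(y,(n+1)\ell)$. This gives the moment bound.

\begin{cor}\label{moment}
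For uniform LS-data, any growth function $a$, and all $y\in M$,
\begin{equation*}
  m_a(y)\le\sum_{n\ge0}\theta^na((n+1)\ell).
\end{equation*}
\end{cor}

\section{Harmonic functions of bounded growth}
\label{secbg}

\begin{thm}\label{thmiso}
Suppose that the LS-data are uniform and that $a$ is a growth function for which $m_a$ is bounded. Then restriction to $X$ maps $\H_a(M,L)$ isomorphically onto $\H_a(X,\mu)$, with inverse $h\mapsto\nu h$.
\end{thm}

\begin{proof}
Put $w(y)=a(|y|)$. By \eqref{submul}, we have $w(z)\le C_aa(d(y,z))w(y)$ for all $y,z\in M$. Since $K_y$ has mass at least $1-\theta$ and is carried by $\bar B(y,\ell)$, we get
\begin{equation}\label{weight}
  \nu w\le c_1w \quad\text{and}\quad w\le c_2Kw,
\end{equation}
where $c_1=C_a\sup m_a$ and $c_2=C_aa(\ell)/(1-\theta)$. Hence
\begin{equation*}
  \sum_{n\ge0}Q^nw\le c_2\sum_{n\ge0}Q^nKw=c_2\,\nu w<\infty,
\end{equation*}
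and so $Q^nw\to0$ pointwise.

Let $f\in\H_a(M,L)$. Iterating Proposition~\ref{steps}.\ref{s2}, we obtain
\begin{equation*}
  f=\sum_{k<n}Q^kKf+Q^nf.
\end{equation*}
Since $|f|$ is at most a multiple of $w$, the right-hand side tends to $\nu f$. Thus $f=\nu f$, and $f$ is determined by its restriction to $X$. The restriction is clearly $a$-bounded, and it is $\mu$-harmonic by \eqref{lazy}.

Conversely, let $h\in\H_a(X,\mu)$ and $f=\nu h$. Then $f$ is an $a$-bounded Borel function by \eqref{weight}, and it extends $h$ by \eqref{lazy}. Since $(\delta_x-\mu_x)(h)=0$, Lemma~\ref{local} shows that $f=\ve^{V_x}f$ on $V_x$, for each $x\in X$. By \eqref{off}, we also have $f=\ve^Wf$ on each relatively compact open set $W\subseteq M\setminus F$. The sets $V_x$ and $W$ cover $M$, so $f$ is $L$-harmonic by \ref{e3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Choose $\alpha>0$ with $\theta e^{\alpha\ell}<1$. If $a(t)=O(e^{\alpha t})$, then $m_a$ is bounded by Corollary~\ref{moment}, and Theorem~\ref{thmiso} applies.
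\end{proof}

\section{Cocompact actions and coverings}
\label{seccov}

It remains to compare our hypotheses with those in \cite{BP2}. Let $q\colon\tilde M\to M$ be a connected covering such that $p\circ q$ is the quotient map of a properly discontinuous action of a group $\Gamma$ on $\tilde M$. The universal covering is an example. Equip $\tilde M$ with the pull-back of $L$, and let $\tilde X=q^{-1}(X)$.

We call LS-data for $X$ \emph{equivariant} if they lift to $\Gamma$-invariant LS-data $(\tilde F_z,\tilde V_z)$ for $\tilde X$ with the same constant $C$. Here lifting means that $q$ maps each pair $(\tilde V_z,\tilde F_z)$ diffeomorphically onto $(V_{q(z)},F_{q(z)})$ and that $\cup_z\tilde F_z=q^{-1}(F)$. We write $\tilde\mu$ for the LS-measures of the lifted data. The data of \cite[Section 4]{BP2} are equivariant, and so are those of \cite[Sections 2.3, 2.4, and 3]{BP2}, with $q$ the identity.

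Equivariant data are uniform. Indeed, \eqref{unif} holds on $\tilde M$ because $\tilde X$ is a single orbit of $\Gamma$. It passes to $M$ because $q$ maps balls onto balls of the same radius.

\begin{exa}
Choose $r>0$ so small that distinct points of $\tilde X$ are more than $4r$ apart, and let $F_x=\bar B(x,r)$ and $V_x=B(x,2r)$. The triples $(V_x,F_x,L)$ are all isomorphic to the corresponding triple about one point of $\tilde X$, so Harnack's inequality gives \ref{d4}. Repeated application of Lemma~\ref{hit} shows that $F$ is hit almost surely. The same holds on $\tilde M$, and we obtain equivariant LS-data.
\end{exa}

\begin{thm}\label{thmcov}
Suppose that the LS-data are equivariant and that $a$ is a growth function such that each $\tilde\mu_y$, $y\in\tilde M$, has finite $a$-moment. Then the $a$-moments of the $\mu_y$ are uniformly bounded, and restriction to $X$ maps $\H_a(M,L)$ isomorphically onto $\H_a(X,\mu)$. If $q$ is the identity, this isomorphism is $\Gamma$-equivariant.
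\end{thm}

\begin{proof}
The last assertion is obvious. By Theorem~\ref{thmiso}, we only have to bound $m_a$.

Assume first that $q$ is the identity. Let $w=a(|\cdot|)$ and $u=\nu w$. By \eqref{submul},
\begin{equation*}
  u\le C_a\,w\,m_a<\infty \quad\text{and}\quad m_a\le C_a\,w\,u.
\end{equation*}
By \eqref{off} and \ref{e3}, $u$ is $L$-harmonic on $M\setminus F$. On $V_x$, Lemma~\ref{local} gives
\begin{equation*}
  \ve^{V_x}u\le u+\mu_x(w)<\infty \quad\text{and}\quad u\le\ve^{V_x}u+w(x),
\end{equation*}
and $\ve^{V_x}u$ is $L$-harmonic there by \ref{e3}. Hence $u$ is locally bounded on $M$, and so is $m_a$. Since $m_a$ is invariant under the cocompact group $\Gamma$, it is bounded.

In general, this argument shows that the $a$-moments of the $\tilde\mu_y$ are uniformly bounded. Now $q$ carries the lifted diffusion to the given one, and it preserves the hitting and exit times which occur in \eqref{split}. Thus $q_*$ commutes with both operations in \eqref{split}, and $q_*\tilde\mu_y=\mu_{q(y)}$, as in \cite[Proposition 4.4]{BP2}. Since $q$ does not increase distances, the $a$-moment of $\mu_{q(y)}$ is at most that of $\tilde\mu_y$.
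\end{proof}

\end{document}
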